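\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Harish-Chandra modules via a commuting action]
{Harish-Chandra modules over invariant subalgebras via a commuting action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk and Vishnyakova attached Harish-Chandra modules to subalgebras
of a skew-group ring which preserve germs of functions invariant under a
finite group. For local reflection groups they also found an explicit basis.
We give a short proof of these results, based on an action of the invariant
germs at the identity which commutes with the whole skew-group ring.
We also obtain their characterization of rational Galois orders in type $A$,
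by applying the given operator to a single interpolation polynomial.
\end{abstract}

\maketitle

\section{Introduction}

The Gelfand-Zeitlin formulae for $\mathfrak{gl}_n$ have poles, so they define
modules directly only for generic tableaux, see \cite{DFO}. Singular modules
were constructed in \cite{FGR,Za,Vi,RZ}. The construction was then extended to
orthogonal Gelfand-Zeitlin algebras in \cite{EMV} and to the rational Galois
orders of \cite{Ha1} in \cite{FGRZ}. Mazorchuk and Vishnyakova \cite{MV} gave a
common generalization, in which a finite group $G$ acts on an arbitrary complex
Lie group or linear algebraic group $V$. Their main result says that an algebra
of meromorphic shift operators on $V$ which preserves $G$-invariant holomorphic
germs also acts on a direct sum $M$ of finite dimensional quotients of the spaces
of germs, and on its restricted dual $M^*$. These are Harish-Chandra modules and,
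for a local reflection group, $M^*$ has a basis made of divided differences.
The later treatments \cite{We,Ha2} concern orders over a noetherian domain.

In this note we reprove this result in the generality of \cite{MV}. We let the
local ring of $G$-invariant germs at the identity act on germs at all points of
$V$. Every shift operator is linear over this ring, and $M$ is the reduction of
the space of invariant germs modulo its maximal ideal. Thus the module structure
needs neither a normal form for the operators nor an analysis of their poles.
Finite dimensionality follows without Weierstrass preparation, and the basis
without the Chevalley-Shephard-Todd theorem. We also reprove the characterization
of rational Galois orders in \cite[Theorem~20]{MV}. Here one polynomial identity
replaces the case analysis of stabilizers, the Hartogs-Laurent expansions and the
Riemann extension theorem. No result of \cite{MV} is used. Apart from elementary
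facts on reflection groups, we quote only two classical identities for
divided differences, stated in Subsection~\ref{s4.1}.

Several ingredients have precedents. Singular modules are obtained by specializing
a lattice in \cite{Za,RZ}, a central ring of local invariants is used in \cite{We},
and an invariant factor is pulled out of a sum in the computation
\cite[Formula~(2)]{MV}. Lemma~\ref{lem:commute} below isolates the reason behind
that computation. The polynomial in the proof of Theorem~\ref{thm:finite} is the
classical one, used also in \cite{MV}. The induction in Section~\ref{s4} is the
standard one from Schubert calculus, cf. \cite{BGG,De,Hi}, run directly on germs.
Separating shifts by invariant functions is a technique of \cite{FO}, and
\cite[Theorem~2.21]{Ha1} bounds denominators in this way by a determinant.
In Section~\ref{s5} we choose the invariants so as to get the exact denominator.

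Section~\ref{s2} fixes notation. Section~\ref{s3} constructs the modules and proves
that they are Harish-Chandra modules (Theorems~4 and~13, Corollary~6 and
Proposition~14 of \cite{MV}). Section~\ref{s4} gives the basis (Theorem~19 of
\cite{MV}), and Section~\ref{s5} gives the characterization of rational Galois
orders (Theorem~20 and Corollary~21 of \cite{MV}).

\section{Preliminaries}\label{s2}

\subsection{Skew-group ring}\label{s2.1}

Let $V$ be a complex Lie group or a complex linear algebraic group, with
identity $e$, and let a finite group $G$ act on $V$ by automorphisms. We write
$G_x$ for the stabilizer of $x\in V$, and $\mathcal O_x\subset\mathcal M_x$ for the
holomorphic and the meromorphic germs at $x$. In the algebraic category these
words mean regular and rational. Elements $\xi\in V$ and $g\in G$ act on functions
and germs by $(\phi_\xi f)(y)=f(\xi^{-1}y)$ and $(gf)(y)=f(g^{-1}\cdot y)$, so that
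\begin{equation}\label{eq:rel}
\phi_\xi\phi_\eta=\phi_{\xi\eta},\qquad g\phi_\xi=\phi_{g\cdot\xi}\,g.
\end{equation}
The {\em skew-group ring} $\mathcal S$ consists of the sums
$A=\sum_{\xi\in\Sigma}f_\xi\phi_\xi$, where $\Sigma\subset V$ is finite and the
$f_\xi$ are meromorphic on $V$. It acts on the space
$\mathfrak M=\bigoplus_{x\in V}\mathcal M_x$ of finitely supported families
of germs by
\begin{equation}\label{eq:action}
(AF)_x=\sum_{\xi\in\Sigma}f_\xi\,\phi_\xi(F_{\xi^{-1}x}).
\end{equation}
The group $G$ acts on $\mathfrak M$, and it acts on $\mathcal S$ by
$g\cdot(f\phi_\xi)=(gf)\phi_{g\cdot\xi}$. For a $G$-stable subset $X\subset V$, put
$$
\mathfrak O^G|_X=\Big(\bigoplus_{x\in X}\mathcal O_x\Big)^G,
\qquad \mathfrak O^G=\mathfrak O^G|_V.
$$
In \cite{MV} one takes $X=(G\ltimes\gimel)\cdot v$, for a $G$-stable subgroup
$\gimel\subset V$ and a point $v\in V$. We allow any $G$-stable $X$.

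\subsection{The spaces $M$ and $M^*$}\label{s2.2}

Let $\mathfrak n\subset\mathcal O_e$ be the ideal of germs vanishing at $e$, and set
$$
R=\mathcal O_e^G,\qquad \mathfrak m=R\cap\mathfrak n,\qquad
\mathcal J=\mathfrak m\,\mathcal O_e.
$$
An invariant family supported on an orbit $\bar x=G\cdot x$ is determined by its
germ at $x$, which may be any $G_x$-invariant germ. Hence, by \eqref{eq:rel}, we
have a bijection
$$
\tau_x:\mathfrak O^G|_{\bar x}\longrightarrow\mathcal O_e^{G_x},\qquad
\tau_x(F)=\phi_x^{-1}(F_x),
$$
and $\tau_{g\cdot x}=g\tau_x$. The {\em fiber} at $\bar x$, denoted
$\mathbb E^G_{\bar x}$ in \cite{MV}, is
$$
\mathbb E_{\bar x}=\mathfrak O^G|_{\bar x}\big/\,
\tau_x^{-1}(\mathcal O_e^{G_x}\cap\mathcal J)
\;\simeq\;\mathcal O_e^{G_x}/(\mathcal O_e^{G_x}\cap\mathcal J).
$$
It does not depend on the choice of $x\in\bar x$, as $\mathcal J$ is $G$-stable.
The spaces to be studied are
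$$
M=M(G,X)=\bigoplus_{\bar x\in X/G}\mathbb E_{\bar x},\qquad
M^*=M^*(G,X)=\bigoplus_{\bar x\in X/G}\mathbb E_{\bar x}^*.
$$

\subsection{Harish-Chandra modules}

Let $\mathcal B\subset\mathcal S$ be the algebra of $G$-invariant holomorphic
functions on $V$.

\begin{definition}
A module over an algebra $\mathcal A\supset\mathcal B$ is a
{\em Harish-Chandra module} if it is a sum of finite dimensional
$\mathcal B$-submodules.
\end{definition}

\section{Modules over algebras preserving invariant germs}\label{s3}

\subsection{A commuting action}

Make $\mathfrak M$ into an $R$-module by setting
$$
(r*F)_x=\phi_x(r)\,F_x,\qquad r\in R,\ x\in V.
$$

\begin{lemma}\label{lem:commute}
The action of $R$ on $\mathfrak M$ commutes with those of $\mathcal S$ and $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:rel}, we have $\phi_\xi(\phi_{\xi^{-1}x}(r))=\phi_x(r)$ and
$g(\phi_x(r))=\phi_{g\cdot x}(r)$. In view of \eqref{eq:action}, these are the two
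assertions.
\end{proof}

In particular, $\mathfrak O^G|_X$ is an $R$-module, and each $\tau_x$ is $R$-linear
for the usual multiplication on $\mathcal O_e^{G_x}$.

\begin{theorem}\label{thm:modules}
Let $\mathcal A\subset\mathcal S$ be a subalgebra preserving $\mathfrak O^G|_X$.
Its action descends to $M$, and $\lambda\cdot A=\lambda\circ A$ makes $M^*$ a right
$\mathcal A$-module.
\end{theorem}

\begin{proof}
If $f=\sum r_if_i$ is $G_x$-invariant, with $r_i\in\mathfrak m$ and
$f_i\in\mathcal O_e$, then we may replace each $f_i$ by its average over $G_x$. Thus
$\mathcal O_e^{G_x}\cap\mathcal J=\mathfrak m\,\mathcal O_e^{G_x}$, that is,
\begin{equation}\label{eq:reduction}
M=\mathfrak O^G|_X\big/\big(\mathfrak m*\mathfrak O^G|_X\big).
\end{equation}
Every $A\in\mathcal A$ is $R$-linear by Lemma~\ref{lem:commute}, so it acts on this
quotient. For $\lambda\in\mathbb E_{\bar x}^*$, formula \eqref{eq:action} shows that
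$\lambda(AF)$ depends only on the germs of $F$ at the finitely many points
$\xi^{-1}x$, $\xi\in\Sigma$. Hence $\lambda\circ A\in M^*$.
\end{proof}

In particular, any single operator $A\in\mathcal S$ preserving $\mathfrak O^G|_X$
acts on $M$ and on $M^*$. It need not be $G$-invariant.

\subsection{Finite dimensionality of the fibers}

Averaging over $G_x$ gives
$\mathbb E_{\bar x}\simeq(\mathcal O_e/\mathcal J)^{G_x}$, so it suffices to study
$\mathcal O_e/\mathcal J$.

\begin{theorem}\label{thm:finite}
We have $\dim\mathcal O_e/\mathcal J\le|G|^{\dim V}$. For algebraic $V$, this
quotient, and hence every fiber, is the same in the algebraic and in the analytic
category.
\end{theorem}

\begin{proof}
Let $t\in\mathfrak n$. All non-leading coefficients of $\prod_{g\in G}(T-gt)$ lie
in $\mathfrak m$. Putting $T=t$, we get $t^{|G|}\in\mathcal J$. As $\mathfrak n$ is
finitely generated, $\mathfrak n^N\subset\mathcal J$ for large $N$. By Taylor's
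formula, $\mathcal O_e/\mathcal J$ is therefore spanned by those monomials in local
coordinates in which all exponents are less than $|G|$. This gives the bound.

By averaging, $\mathfrak m$ maps onto $(\mathfrak n/\mathfrak n^N)^G$. So
$\mathcal O_e/\mathcal J$ is the quotient of the algebra of jets
$\mathcal O_e/\mathfrak n^N$ by the ideal generated by
$(\mathfrak n/\mathfrak n^N)^G$. Jets are the same in both categories.
\end{proof}

We never inverted a germ, so both proofs apply equally if the algebraic germs are
taken to be germs of polynomials.

\begin{corollary}\label{cor:HC}
If the algebra $\mathcal A$ in Theorem~\ref{thm:modules} contains $\mathcal B$,
then $M$ and $M^*$ are Harish-Chandra modules.
\end{corollary}

\begin{proof}
The algebra $\mathcal B$ preserves each of the finite dimensional spaces
$\mathbb E_{\bar x}$ and $\mathbb E_{\bar x}^*$.
\end{proof}

\subsection{Restriction maps}

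Formula \eqref{eq:reduction} also yields the further modules and maps of
\cite[Subsection~3.4]{MV}. Let $H\subset G$ be a subgroup, and let $Y\subset X$ be
stable under $H$ and under a group $\gimel\subset V$ containing all shifts which
occur in $\mathcal A$. Discarding the germs outside $Y$ commutes with $\mathcal A$
and with $R$, and $\mathfrak m\subset\mathcal O_e^H\cap\mathfrak n$. So, if
$\mathcal A$ preserves both $\mathfrak O^G|_X$ and $\mathfrak O^H|_Y$, we get a
homomorphism $M(G,X)\to M(H,Y)$. These maps are compatible with composition.
If $X=(G\ltimes\gimel)\cdot v$, $Y=\gimel\cdot v$ and $H$ is the stabilizer of $Y$,
then $X$ is the disjoint union of the sets $g\cdot Y$, $g\in G/H$. In this case
$\mathfrak O^G|_X\to\mathfrak O^H|_Y$ is bijective, so $\mathcal A$ preserves
$\mathfrak O^H|_Y$ automatically.

\section{Bases for local reflection groups}\label{s4}

\subsection{Divided difference operators}\label{s4.1}

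Assume that $G$ is a {\em local reflection group}: in some holomorphic coordinates
centered at $e$, it acts as the complexification of a finite real reflection group.
By Theorem~\ref{thm:finite}, we may work with analytic germs. Fix a set $\Theta$ of
simple reflections, with length function $\ell$ and longest element $w_0$. For a
reflection $s$, let $\gamma_s$ be the linear form given by its positive root, and
let $\Delta$ be the product of all $\gamma_s$. For $s\in\Theta$, the operator
$$
\partial_sf=(f-sf)/\gamma_s
$$
on $\mathcal O_e$ is $R$-linear, and its kernel consists of the $s$-invariant germs.
The following facts are classical, see \cite{BGG,De} and
\cite[Chapter~IV, Section~1]{Hi}. The product
$\partial_w=\partial_{s_1}\cdots\partial_{s_k}$ is the same for all reduced
expressions $w=s_1\cdots s_k$, and
\begin{equation}\label{eq:nil}
\partial_u\partial_w=
\begin{cases}
\partial_{uw},&\text{if }\ell(uw)=\ell(u)+\ell(w),\\
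0,&\text{otherwise},
\end{cases}
\qquad\qquad \partial_{w_0}\Delta=|G|.
\end{equation}
The Schubert polynomial $P_w=|G|^{-1}\partial_{w^{-1}w_0}\Delta$ is homogeneous of
degree $\ell(w)$. Since $\ell(w^{-1}w_0)=\ell(w_0)-\ell(w)$, we get from
\eqref{eq:nil} that
\begin{equation}\label{eq:dual}
\partial_uP_w=\delta_{uw}\quad\text{if }\ell(u)\ge\ell(w).
\end{equation}
If $\ell(u)<\ell(w)$, then $\partial_uP_w$ vanishes at $e$ for degree reasons.
Thus $(\partial_uP_w)(e)=\delta_{uw}$ for all $u,w\in G$.

\subsection{The basis}

A subgroup $H\subset G$ is {\em parabolic} with respect to $\Theta$ if it is
generated by $H\cap\Theta$. The shortest representatives of the cosets $wH$ then
form the set
$$
D(H)=\{w\in G\mid \ell(ws)>\ell(w)\text{ for all }s\in H\cap\Theta\}.
$$

\begin{theorem}\label{thm:basis}
If $G_x$ is parabolic with respect to $\Theta$, then the functionals
$$
ev_e\circ\partial_w\circ\phi_x^{-1}:\ F\longmapsto\big(\partial_w\tau_x(F)\big)(e),
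\qquad w\in D(G_x),
$$
form a basis of $\mathbb E_{\bar x}^*$. Consequently, if $x$ runs through a set of
representatives of $X/G$ with parabolic stabilizers, they form a basis of $M^*$.
\end{theorem}

\begin{proof}
Write $H=G_x$ and $D=D(H)$. By \eqref{eq:nil}, we have $\partial_sP_w=0$ whenever
$s\in\Theta$ and $\ell(ws)>\ell(w)$. So $P_w\in\mathcal O_e^H$ for $w\in D$. If
$u\notin D$, then $\partial_u=\partial_{us}\partial_s$ for some $s\in H\cap\Theta$,
so $\partial_u$ annihilates $\mathcal O_e^H$.

We claim that the $P_w$, $w\in D$, generate $\mathcal O_e^H$ over $R$. Take
$0\ne f\in\mathcal O_e^H$, and let $k$ be the largest length of an element $u$ with
$\partial_uf\ne0$. If $\ell(w)=k$, then all $\partial_s$ annihilate $\partial_wf$,
so $\partial_wf\in R$. By \eqref{eq:dual}, the $H$-invariant germ
$$
f-\sum_{w\in D,\ \ell(w)=k}(\partial_wf)\,P_w
$$
is annihilated by all $\partial_u$ with $\ell(u)\ge k$. It is thus zero or has a
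smaller $k$, and the claim follows by induction.

Hence these $P_w$ span
$\mathcal O_e^H/\mathfrak m\,\mathcal O_e^H\simeq\mathbb E_{\bar x}$. The functionals
$ev_e\circ\partial_u$ descend to this quotient, as $\partial_u$ is $R$-linear.
Since $(\partial_uP_w)(e)=\delta_{uw}$, the two families indexed by $D$ are dual
bases.
\end{proof}

The basis in \cite[Theorem~19]{MV} is defined in terms of the same representatives.
They exist when $V$ is a vector space. Indeed, the stabilizer of $x'+ix''$ equals
that of the real vector $x'+cx''$ for generic $c\in\mathbb R$, and the latter is
conjugate to a parabolic subgroup by \cite[Theorem~1.12]{Hu}. They also exist for
$S_n$ acting on $\mathbb C^n/\mathbb Z^n$, where all stabilizers are Young subgroups.
Their existence is taken for granted in \cite{MV}, but in general it is a hypothesis.
For example, for the Weyl group of type $B_2$ acting on $(\mathbb C^\times)^2$ by
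permutations and inversions, the point $(1,-1)$ has a stabilizer of order $4$, and no
parabolic subgroup has this order. For such orbits, the above argument with $H=\{1\}$
still shows that the functionals indexed by all $w\in G$ span $\mathbb E_{\bar x}^*$.

\section{Rational Galois orders in type $A$}\label{s5}

\subsection{Rational Galois orders}

Let $G$ be a reflection group on a vector space $V$. For a character $\chi$ of $G$,
let $d_\chi$ be the product of those $\gamma_s$ for which $\chi(s)=-1$. It satisfies
$gd_\chi=\chi(g)d_\chi$, and $d_{\mathrm{sgn}}=\Delta$. Following \cite{Ha1}, a
{\em rational Galois order} is an algebra generated by $\mathcal B$ and finitely many
$A\in\mathcal S^G$, for each of which some $d_\chi A$ has holomorphic coefficients.

Such an $A$ preserves $\mathfrak O^G$, by the argument of \cite{Ha1} and
\cite[Lemma~16]{MV}, which we recall. For $F\in\mathfrak O^G$, the family $AF$ is
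invariant and $d_\chi AF$ is holomorphic. The germ of $d_\chi AF$ at a point $y$
changes sign under each reflection $s$ with $s\cdot y=y$ and $\chi(s)=-1$. It is
therefore divisible by the corresponding pairwise coprime forms $\gamma_s$, and the
other factors of $d_\chi$ are units at $y$. So $AF$ is holomorphic. Thus
Sections~\ref{s3} and~\ref{s4} apply to all rational Galois orders, for any $X$
stable under $G$ and the shifts. We now prove the converse in type $A$.

\subsection{Standard algebras of type $\mathbb A$}

Let $V$ have basis $\delta^{ki}$ and coordinates $x_{ki}$, where $1\le k\le m$ and
$1\le i\le n_k$. Let $G=S_{n_1}\times\cdots\times S_{n_m}$ permute the second
indices, so that $\Delta=\prod_k\prod_{i<j}(x_{ki}-x_{kj})$. The elements
$\sum_{g\in G}g\cdot(f\phi_{a\delta^{k1}})$, where $a\in\mathbb C$, are called
{\em standard}. An algebra generated by linear combinations of them is called
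{\em standard of type $\mathbb A$}.

\begin{theorem}\label{thm:char}
Let $A=\sum_{\xi\in\Sigma}f_\xi\phi_\xi$, where each $\xi\in\Sigma$ has the form
$a\delta^{ki}$. If $A$ preserves $\mathfrak O^G$, then all $\Delta f_\xi$ are
holomorphic. In particular, a linear combination of standard elements which
preserves $\mathfrak O^G$ is a generator of a rational Galois order.
\end{theorem}

\begin{proof}
For an invariant polynomial $p$, the function $\sum_\zeta f_\zeta(x)\,p(x-\zeta)$ is
holomorphic. Indeed, its germ at $y$ is $(AF)_y$, where $F\in\mathfrak O^G$ consists
of the germs of $p$ on the finite set $G\cdot(y-\Sigma)$. By linearity over
polynomials in $x$, the function $\sum_\zeta f_\zeta(x)\,Q(x,x-\zeta)$ is holomorphic
for every polynomial $Q(x,z)$ which is $G$-invariant in $z$. Fix $\xi\in\Sigma$ and
take
$$
Q(x,z)=\prod_{\eta\in\Sigma\setminus\{\xi\}}\big(p_\eta(z)-p_\eta(x-\eta)\big),
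$$
with invariant polynomials $p_\eta$ to be chosen. Only the term $\zeta=\xi$ survives,
so
\begin{equation}\label{eq:product}
f_\xi(x)\prod_{\eta\in\Sigma\setminus\{\xi\}}\big(p_\eta(x-\xi)-p_\eta(x-\eta)\big)
\quad\text{is holomorphic.}
\end{equation}
If some row sum $\sum_hx_{kh}$ takes different values at $\xi$ and $\eta$, let
$p_\eta$ be this sum. The factor indexed by $\eta$ is then a nonzero constant.
Otherwise $\xi=a\delta^{ki}$ and $\eta=a\delta^{kj}$, with $a\ne0$ and $j\ne i$. In
this case let $p_\eta=\sum_hx_{kh}^2$, which gives the factor $2a(x_{kj}-x_{ki})$.
Different $\eta$ of the second kind have different $j$, so the product in
\eqref{eq:product} divides $\Delta$.
\end{proof}

\begin{corollary}
A standard algebra of type $\mathbb A$ which is finitely generated over $\mathcal B$
and preserves $\mathfrak O^G$ is a rational Galois order.
\end{corollary}

\begin{proof}
Finitely many of the defining linear combinations of standard elements generate the
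algebra over $\mathcal B$. Theorem~\ref{thm:char} applies to each of them.
\end{proof}

\end{document}
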